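# A stable obstruction to exceptional collections of line bundles in type $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product of the flag variety of the group $G_2$ with an arbitrary smooth projective variety has no full exceptional collection of line bundles. The same holds for every split flag bundle of type $G_2$, in any characteristic. In particular, the flag variety of a semisimple group has no such collection as soon as the group has a simple factor of type $G_2$.

## 1. Introduction

We work over an algebraically closed field $\mathsf k$. The bounded derived category of coherent sheaves on a variety $X$ is denoted by $\mathcal D^b(X)$.

**Definition 1.1.** A sequence $(F_1,\dots,F_n)$ of objects of $\mathcal D^b(X)$ is an *exceptional collection* if $\mathsf{RHom}(F_i,F_i)=\mathsf k$ for every $i$ and $\mathsf{RHom}(F_i,F_j)=0$ whenever $i>j$. The collection is *full* if it generates $\mathcal D^b(X)$ as a triangulated category.

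The following two conjectures are recorded in [K].

**Conjecture 1.2.** Every projective homogeneous variety of a semisimple group has a full exceptional collection of vector bundles.

**Conjecture 1.3.** Every complete flag variety of a semisimple group has a full exceptional collection of line bundles.

Full exceptional collections on all generalized flag varieties were constructed by Samokhin and van der Kallen [SvdK]. Their objects are defined as complexes, so this does not settle either conjecture. Let us recall two facts about Conjecture 1.3.

**(Types $A$ and $C$)** The flag variety is an iterated projectivization of vector bundles, and the conjecture follows from Orlov's theorem [O] (see also [S]).

**(Type $G_2$)** The conjecture is false. Ananyevskiy, Auel, Garibaldi and Zainoulline [AAGZ] proved that an exceptional collection of line bundles on the flag variety has length at most $10$, while the Grothendieck group has rank $12$. Their proof is an analysis of configurations of weights in the plane.

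The second fact does not by itself say anything about a group such as $G_2\times G_2$. On a product of two varieties, some pairs of line bundles may be semiorthogonal because of the first factor and others because of the second. A full collection on the product therefore need not, a priori, yield one on a factor. The purpose of this paper is to give an obstruction which survives in this situation.

Let $G$ be the simple group of type $G_2$, with a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $Y$ be a smooth connected projective variety and $\mathcal T\to Y$ a $T$-torsor. We call
$$
\pi\colon X=\mathcal T\times^T G/B\longrightarrow Y
$$
a *split flag bundle of type $G_2$*. The trivial torsor gives $X=G/B\times Y$. Every weight $\lambda$ defines a line bundle $\mathcal L_\lambda$ on $X$.

**Theorem 1.4.** *Let $\pi\colon X\to Y$ be a split flag bundle of type $G_2$. Then $\mathcal D^b(X)$ has no full exceptional collection consisting of objects of the form $\mathcal L_\lambda\otimes\pi^*E$ with $E\in\mathcal D^b(Y)$. In particular, it has no full exceptional collection of line bundles.*

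**Corollary 1.5.** *Conjecture 1.3 fails for every semisimple group with a simple factor of type $G_2$. For a group whose simple factors are all of types $A$, $C$ and $G_2$, it holds if and only if no factor is of type $G_2$.*

This is a limited result, and it falls short of the main questions. It proves nothing about Conjecture 1.2, and it does not decide Conjecture 1.3 for any new simple group. The case where $Y$ is a point is due to [AAGZ], whose bound on the length is sharper than ours. What is new is the statement for arbitrary $Y$, together with a proof that involves no enumeration of weights.

Let us describe the method. The equivariant Euler characteristic of a line bundle on $G/B$ is, up to a common denominator, an alternating sum of twelve exponentials which vanishes on the walls of the Weyl chambers. We use a second sum of twelve exponentials with the same vanishing property. It comes from the subgroup $\mathsf{SL}_3\subset G$ and depends on a point $t$ of a complex torus. A full collection would produce a square triangular matrix that is invertible at $t$ if and only if it is invertible at $t^{-1}$. But the diagonal entries of this matrix involve the character of a three-dimensional representation of $\mathsf{SL}_3$, which is not self-dual.

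The evaluation of equivariant Euler forms at torus elements, as a tool for studying exceptional collections, goes back to Polishchuk [P]. Bounding the length of a sequence by the rank of a triangular matrix is a standard device in combinatorics, see for instance [B].

The paper is organized as follows. In Section 2 we recall the weights of $G_2$ and the Weyl character formula. In Section 3 we derive the numerical consequences of exceptionality and fullness on a split flag bundle. In Section 4 we construct the second alternating sum, and in Section 5 we prove the theorem and the corollary.

## 2. The Weyl character formula

We identify the weight lattice of $G$ with
$$
\Lambda=\mathbb Z^3/\mathbb Z(1,1,1),
$$
and denote by $\varepsilon_1,\varepsilon_2,\varepsilon_3$ the images of the standard basis vectors. The short roots are $\pm\varepsilon_i$ and the long roots are $\varepsilon_i-\varepsilon_j$ for $i\neq j$. In particular, $\Lambda$ is generated by the roots. For $x=(x_1,x_2,x_3)\in\Lambda$ and $\{i,j,l\}=\{1,2,3\}$ we have
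$$
\langle x,(\varepsilon_i-\varepsilon_j)^\vee\rangle=x_i-x_j,
\qquad
\langle x,\varepsilon_i^\vee\rangle=2x_i-x_j-x_l. \tag{1}
$$
A weight is *singular* if one of these numbers is zero, and *regular* otherwise.

We take $\varepsilon_2$ and $\varepsilon_1-\varepsilon_2$ as the simple roots. By (1), the weight which pairs to $1$ with both simple coroots is
$$
\rho=(3,2,0).
$$

Let $L_\lambda$ be the equivariant line bundle on $G/B$ corresponding to $\lambda\in\Lambda$, with the convention that dominant weights give globally generated bundles. We will use the following form of the Weyl character formula, valid in every characteristic.

**Theorem 2.1** ([J, Part II, Chapter 5]). *The $T$-character $\sum_p(-1)^p\operatorname{ch}H^p(G/B,L_\lambda)$ is zero if $\lambda+\rho$ is singular. If $\lambda+\rho$ is regular, it equals, up to sign, the character of an irreducible representation of the complex group of type $G_2$.*

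**Corollary 2.2.** *If $\lambda+\rho$ is regular, then $H^\bullet(G/B,L_\lambda)^T\ne0$.*

*Proof.* An irreducible complex representation whose highest weight lies in the root lattice has a nonzero weight space of weight $0$. As $\Lambda$ is the root lattice, Theorem 2.1 shows that the Euler characteristic of $H^\bullet(G/B,L_\lambda)^T$ is nonzero. $\square$

We also need the following standard facts.

- One has $H^\bullet(G/B,\mathcal O)=\mathsf k$.
- The vector space $K_0(G/B)_{\mathbb Q}=K_0(G/B)\otimes\mathbb Q$ has dimension $12$ and is spanned by classes of line bundles.
- The Euler form $\chi(E,F)=\sum_p(-1)^p\dim\mathsf{Ext}^p(E,F)$ on $K_0(G/B)_{\mathbb Q}$ is nondegenerate.

## 3. Split flag bundles

Let $\pi\colon X=\mathcal T\times^TG/B\to Y$ be a split flag bundle, and put $\mathcal L_\lambda=\mathcal T\times^TL_\lambda$. The morphism $\pi$ is Zariski locally trivial, $\operatorname{Pic}(G/B)=\Lambda$, and $H^1(G/B,\mathcal O)=0$. Therefore every line bundle on $X$ is isomorphic to $\mathcal L_\lambda\otimes\pi^*M$ for some $\lambda\in\Lambda$ and some line bundle $M$ on $Y$.

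The first lemma shows that semiorthogonality on $X$ is at least as restrictive as it is on the product $G/B\times Y$.

**Lemma 3.1.** *Let $E,F\in\mathcal D^b(Y)$ and $\lambda,\mu\in\Lambda$.*

1. *If $\mathcal L_\lambda\otimes\pi^*E$ is exceptional, then $\chi(E,E)=1$.*
2. *If $\mathsf{RHom}(\mathcal L_\lambda\otimes\pi^*E,\mathcal L_\mu\otimes\pi^*F)=0$, then either $\mu-\lambda+\rho$ is singular or $\chi(E,F)=0$.*

*Proof.* By adjunction and the projection formula,
$$
\mathsf{RHom}(\mathcal L_\lambda\otimes\pi^*E,\mathcal L_\mu\otimes\pi^*F)
\cong\mathsf{RHom}(E,F\otimes R\pi_*\mathcal L_{\mu-\lambda}). \tag{2}
$$
By flat base change, $R\pi_*\mathcal L_{\mu-\lambda}$ is the complex associated with the torsor $\mathcal T$ and the complex of $T$-modules $R\Gamma(G/B,L_{\mu-\lambda})$. For $\mu=\lambda$ it is $\mathcal O_Y$, and the first claim follows.

A complex of $T$-modules is the direct sum of its weight components, and the component of weight $0$ gives a complex of trivial bundles. So (2) has the direct summand
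$$
H^\bullet(G/B,L_{\mu-\lambda})^T\otimes\mathsf{RHom}(E,F).
$$
If (2) vanishes and $\mu-\lambda+\rho$ is regular, Corollary 2.2 gives $\mathsf{RHom}(E,F)=0$. $\square$

The second lemma bounds the length of a full collection from below.

**Lemma 3.2.** *If $\mathcal D^b(X)$ has a full exceptional collection of length $n$, then $r=\dim K_0(Y)_{\mathbb Q}$ is finite and $n\ge12r$.*

*Proof.* Choose weights $\mu_1,\dots,\mu_{12}$ such that the classes of the bundles $L_{\mu_a}$ form a basis of $K_0(G/B)_{\mathbb Q}$. Consider the maps
$$
K_0(Y)_{\mathbb Q}^{\oplus12}\longrightarrow K_0(X)_{\mathbb Q}\longrightarrow K_0(Y)_{\mathbb Q}^{\oplus12}
$$
given by
$$
(y_b)_b\mapsto\sum_b[\mathcal L_{\mu_b}]\cdot\pi^*y_b,
\qquad
z\mapsto\big(\pi_*([\mathcal L_{-\mu_a}]\cdot z)\big)_a .
$$
Their composition is multiplication by the matrix $\big(\pi_*[\mathcal L_{\mu_b-\mu_a}]\big)$ with entries in the commutative ring $K_0(Y)_{\mathbb Q}$.

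The ranks of these entries form the matrix $\big(\chi(L_{\mu_a},L_{\mu_b})\big)$, which is invertible. Classes of rank zero in $K_0(Y)_{\mathbb Q}$ are nilpotent, so the composition is invertible too. Hence the first map is injective. Since a full exceptional collection gives a basis of $K_0(X)$, we conclude that $n\geq 12r$. $\square$

## 4. A second alternating sum

Consider the complex torus
$$
\mathbb T=\operatorname{Hom}(\Lambda,\mathbb C^*)=\{(t_1,t_2,t_3)\in(\mathbb C^*)^3\mid t_1t_2t_3=1\}.
$$
It is unrelated to the ground field. For $t\in\mathbb T$, $x\in\Lambda$ and a permutation $\sigma\in S_3$ we write
$$
t^x=t_1^{x_1}t_2^{x_2}t_3^{x_3},
\qquad
\sigma t=(t_{\sigma(1)},t_{\sigma(2)},t_{\sigma(3)}),
\qquad
|x|=x_1+x_2+x_3\in\mathbb Z/3\mathbb Z.
$$
Let $\omega\in\mathbb C$ be a primitive cube root of unity. Multiplication of all three coordinates by $\omega$ preserves $\mathbb T$.

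We introduce the index set $I=\{\pm1\}\times S_3$, which has twelve elements. For $s=(e,\sigma)\in I$ we put
$$
p_s(t)=\omega^e\cdot\sigma t\in\mathbb T,
\qquad
c_s=e\cdot\operatorname{sgn}(\sigma),
\qquad
\bar s=(-e,\sigma).
$$
Directly from the definition we have
$$
p_s(t)^{-1}=p_{\bar s}(t^{-1}). \tag{3}
$$
Now define a function $f_t\colon\Lambda\to\mathbb C$ by
$$
f_t(x)=\sum_{s\in I}c_s\,p_s(t)^x
=\big(\omega^{|x|}-\omega^{-|x|}\big)\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,(\sigma t)^x . \tag{4}
$$

**Lemma 4.1.** *If $x$ is singular, then $f_t(x)=0$ for all $t\in\mathbb T$.*

*Proof.* We use (1). If $x_i=x_j$ for some $i\ne j$, then the alternating sum over $S_3$ in (4) vanishes. If $2x_i=x_j+x_l$, then $x_1+x_2+x_3=3x_i$. In this case $|x|=0$, and the factor $\omega^{|x|}-\omega^{-|x|}$ vanishes. $\square$

The zero set of the function $t\mapsto f_t(\rho)$ is not invariant under inversion. This is where $f_t$ differs from the Weyl numerator of $G$.

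**Lemma 4.2.** *There is a point $u\in\mathbb T$ such that $f_u(\rho)=0$ and $f_{u^{-1}}(\rho)\ne0$.*

*Proof.* We have $\rho=(2,1,0)+(1,1,0)$ and $|\rho|=2$. The Schur polynomial of the partition $(1,1,0)$ is the second elementary symmetric polynomial, so
$$
f_t(\rho)=(\omega^2-\omega)\,(t_1t_2+t_1t_3+t_2t_3)\prod_{i<j}(t_i-t_j). \tag{5}
$$
Let $u_1,u_2,u_3$ be the roots of the polynomial $z^3-z^2-1$. They are distinct, because its discriminant is $-31$, and they satisfy
$$
u_1+u_2+u_3=1,\qquad u_1u_2+u_1u_3+u_2u_3=0,\qquad u_1u_2u_3=1 .
$$
Thus $u=(u_1,u_2,u_3)$ lies in $\mathbb T$, and $f_u(\rho)=0$. At $t=u^{-1}$ the middle factor of (5) equals $u_1+u_2+u_3=1$, and the other factors are nonzero. $\square$

## 5. Proof of the main theorem

The main step is the following bound.

**Proposition 5.1.** *Let $\pi\colon X\to Y$ be a split flag bundle of type $G_2$, and assume that $r=\dim K_0(Y)_{\mathbb Q}$ is finite. Then every exceptional collection of objects of the form $\mathcal L_\lambda\otimes\pi^*E$ has length less than $12r$.*

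*Proof.* Assume the contrary. Passing to a subcollection, we obtain an exceptional collection
$$
(\mathcal L_{\lambda_1}\otimes\pi^*E_1,\dots,\mathcal L_{\lambda_N}\otimes\pi^*E_N),
\qquad N=12r .
$$
Note that $N>0$, since the class of $\mathcal O_Y$ is nonzero. For $t\in\mathbb T$ consider the $N\times N$ matrix
$$
\Gamma(t)_{ij}=f_t(\lambda_j-\lambda_i+\rho)\,\chi(E_i,E_j).
$$
By Lemmas 3.1 and 4.1 its entries vanish for $i>j$, and all its diagonal entries are equal to $f_t(\rho)$. Therefore
$$
\det\Gamma(t)=f_t(\rho)^N. \tag{6}
$$

Next we factor $\Gamma(t)$. Choose a basis $v_1,\dots,v_r$ of $K_0(Y)_{\mathbb Q}$, write $[E_j]=\sum_a m_{aj}v_a$, and let $Q=\big(\chi(v_a,v_b)\big)$ be the matrix of the Euler form. Define two matrices, with rows indexed by $I\times\{1,\dots,r\}$ and columns indexed by $\{1,\dots,N\}$, by the formulas
$$
A(t)_{(s,a),j}=p_s(t)^{\lambda_j}\,m_{aj},
\qquad
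A'(t)_{(s,a),j}=p_s(t)^{-\lambda_j}\,m_{aj}.
$$
Since $N=12r$, both matrices are square. Let $C(t)$ be the block diagonal matrix whose block with index $s\in I$ is $c_s\,p_s(t)^\rho\,Q$. The first expression in (4) gives
$$
\Gamma(t)_{ij}=\sum_{s\in I}\sum_{a,b}
\big(p_s(t)^{-\lambda_i}m_{ai}\big)\big(c_s\,p_s(t)^\rho\,Q_{ab}\big)\big(p_s(t)^{\lambda_j}m_{bj}\big),
$$
that is,
$$
\Gamma(t)=A'(t)^{\mathsf T}\,C(t)\,A(t).
$$

By (3), the matrix $A'(t)$ is obtained from $A(t^{-1})$ by a permutation of rows. Moreover, $\det C(t)$ is the product of $(\det Q)^{12}$ and a nonzero number. Comparing with (6), we see that for every $t\in\mathbb T$
$$
f_t(\rho)\ne0
\quad\Longleftrightarrow\quad
\det Q\cdot\det A(t)\cdot\det A(t^{-1})\ne0 .
$$
The condition on the right does not change when $t$ is replaced by $t^{-1}$. For the point $u$ of Lemma 4.2, the condition on the left holds at $u^{-1}$ and fails at $u$. This is a contradiction. $\square$

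*Proof of Theorem 1.4.* Suppose that there is a full exceptional collection of the stated form, of length $n$. By Lemma 3.2 the number $r$ is finite and $n\ge12r$, while Proposition 5.1 gives $n<12r$. This proves the first assertion. The second follows from the description of line bundles on $X$ at the beginning of Section 3. $\square$

*Proof of Corollary 1.5.* The complete flag variety of a semisimple group is the product of the complete flag varieties of its simple factors. If one factor has type $G_2$, we apply Theorem 1.4 with the trivial torsor, taking for $Y$ the product of the remaining flag varieties.

If all factors have type $A$ or $C$, the flag variety is an iterated projectivization of vector bundles over a point. By [O], the projectivization of a vector bundle has a full exceptional collection of line bundles whenever its base has one. $\square$

**Remark 5.2.** Let $P\supset B$ be either of the two maximal parabolic subgroups of $G$. The morphism $\mathcal T\times^TG/B\to\mathcal T\times^TG/P$ is the projectivization of a vector bundle of rank $2$. By [O] and Theorem 1.4, the variety $\mathcal T\times^TG/P$ has no full exceptional collection of line bundles either.
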